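\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{proposition}[Thm]{Proposition}
\newtheorem{corollary}[Thm]{Corollary}
\newtheorem{example}[Thm]{Example}

\begin{document}

\title[Morse--Smale isotopy classes.]
{Morse--Smale isotopy classes of non-simply connected manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a diffeomorphism of a closed manifold of dimension at least six, with arbitrary fundamental group. We show that $f$ is isotopic to a Morse--Smale diffeomorphism if and only if it satisfies a condition on $2$-skeleta and a torsion invariant of its mapping torus vanishes. For finite fundamental groups the torsion is the only obstruction, and some iterate of $f$ is isotopic to a Morse--Smale diffeomorphism exactly when the eigenvalues on the homology of the universal cover are roots of unity. For unipotent $f$ the obstruction comes from a Bass Nil-group, which we control by means of the Farrell--Jones conjecture.
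\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism of a closed manifold is {\it Morse--Smale} if its non-wandering set consists of finitely many hyperbolic periodic orbits, whose stable and unstable manifolds meet transversally. These are the simplest structurally stable systems, and one would like to know which isotopy classes contain one. In the 1970's, Shub and Sullivan \cite{SS} found that in dimensions at least six this is a question of topology and algebra.

For simply connected manifolds the answer is known. Some iterate of $f$ is isotopic to a Morse--Smale diffeomorphism exactly when all eigenvalues of $f$ on homology are roots of unity \cite{SS}. For $f$ itself there is one further obstruction, identified by Franks and Shub \cite{FS}, which lies in a group shown to be non-zero by Lenstra \cite{Le}. For other fundamental groups, Shub and Sullivan reduced the question to one about cell structures, and called in their introduction for a better algebraic characterization. Maller \cite{Ma} carried the passage from matrices to diffeomorphisms over to the group ring. Maller and Whitehead showed that the relevant matrices are detected by an eigenvalue condition and a class in $K_0$ when the group is free abelian \cite{MW1} or cyclic of prime order \cite{MW2}. We know of no obstruction theory for general groups, and of no version of the theorem on iterates covering all finite groups. Our goal is to supply both.

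Now let $f$ be a diffeomorphism of a closed connected manifold $M$ of dimension $n\geq 6$, and put $\pi=\pi_1(M)$. The fundamental group $\Gamma$ of the mapping torus comes with a degree homomorphism to $\mZ$. Let $L$ be the ring obtained from $\mZ\Gamma$ by universally inverting the set $S$ of all elements $1\pm\gamma$ with $\deg\gamma>0$. If the mapping torus is acyclic over $L$, its Reidemeister torsion defines an element
$$\sigma(f)\in Wh_S(\Gamma):=K_1(L)/\langle K_1(\mZ\Gamma),S\rangle .$$
This is a noncommutative Lefschetz zeta function, taken modulo the factors that periodic orbits can contribute (compare Fried \cite{Fr}).

Section 2 contains background material. In Section 3 we show that $\sigma$ detects exactly the chain complexes that can be assembled from finitely many periodic orbits (Proposition 5), and we move such complexes into the range of degrees where handle theory works (Lemma 4).

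In Section 4 we prove the main result (Theorem 6): $f$ is isotopic to a Morse--Smale diffeomorphism if and only if $\sigma(f)=0$ and $f$ admits a $2$-connected model in which cells are permuted modulo earlier cells.

In Section 5 we show that the second condition is automatic in a number of situations, and we relate $\sigma(f)$ to the Bass Nil-group $NK_1(\mZ\pi)$. Altogether we obtain, for $n\geq 6$:
\begin{itemize}
\item the answer depends only on the homotopy conjugacy class of $f$, and not on the smooth structure or simple homotopy type of $M$ (Corollary 8);
\item if $\pi$ is finite, or virtually abelian with $f$ of finite order in $\Out(\pi)$, then $\sigma(f)$ is a complete obstruction (Theorem 10);
\item if $\pi$ satisfies the Farrell--Jones conjecture and $f$ is unipotent, then an iterate of $f$ is isotopic to a Morse--Smale diffeomorphism, and so is $f$ itself when $\pi$ is torsion-free (Theorem 11);
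\item the Shub--Sullivan theorem on iterates holds for every finite $\pi$, with eigenvalues taken on the universal cover (Corollary 12).
\end{itemize}
For general $\pi$ the condition on $2$-skeleta remains part of the criterion. We do not know whether it can always be replaced by a condition on the induced automorphism of $\pi$.

The Appendix (Section 6) works out two families. If $M$ is aspherical and $\pi$ is hyperbolic, then {\it every} isotopy class contains a Morse--Smale diffeomorphism (Example 13). We also compute the obstruction for certain product maps, with arbitrary $\pi$ (Example 14).

\section{Background material: fittings, virtual permutations, and Nil-groups}

We recall how matrices produce Morse--Smale diffeomorphisms (Section 2.1), and describe the homotopy theoretic trace that such a diffeomorphism leaves (Section 2.2). We then fix notation for mapping tori (Section 2.3), and record what we need about Nil-groups (Section 2.4).

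\subsection{Fitted diffeomorphisms}
Given a handle decomposition of $M$, let $M_k$ be the union of the handles of index $\leq k$. Call a diffeomorphism $g$ {\it adapted} if $g(M_k)\subset\inte M_k$ for all $k$, and the image of each core is transverse to the cocores of the same index. The $k$-th {\it geometric matrix} of $g$ lists the numbers of points in these intersections, counted without signs. The fitting procedure of Smale \cite{Sm2} and Shub--Sullivan \cite{SS}, which makes no assumption on $\pi$, gives:

\begin{Thm}
Let $g$ be adapted. Suppose that, for some ordering of the handles, every geometric matrix is block triangular, with each diagonal block a permutation matrix or zero. Then $g$ is isotopic to a Morse--Smale diffeomorphism.
\end{Thm}

Apart from this, our geometric tools are general position, handle trading, handle slides and the Whitney trick (see \cite{Mi}, \cite{Wa}).

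\subsection{Virtual permutations}
A self-map $\kappa$ of a finite CW complex $K$ is a {\it virtual permutation} if it preserves a filtration by subcomplexes $\emptyset=K_0\subset\dots\subset K_r=K$ such that:
\begin{itemize}
\item $K_i$ is obtained from $K_{i-1}$ by attaching cells of a single dimension $k_i$, where $k_1\leq\dots\leq k_r$;
\item the characteristic maps of these cells can be indexed cyclically so that $\kappa\chi_p\simeq\chi_{p+1}\rho_p$ as maps $(D^{k_i},S^{k_i-1})\to(K_i,K_{i-1})$, where $\rho_p$ is the identity or a reflection.
\end{itemize}
A {\it model} for a map $f:M\to M$ is a virtual permutation $(K,\kappa)$ together with a map $j:K\to M$ such that $j\kappa\simeq fj$.

By induction and the gluing lemma, $\kappa$ restricts to a homotopy equivalence of each $K_i$. Hence it has a filtered homotopy inverse, which is a virtual permutation with the cycles reversed. This gives:

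\step{Fact 1:} If $(K,\kappa,j)$ is a model for a diffeomorphism $f$, then $f^{-1}$ has a model with the same $K$ and $j$.

\begin{lemma}
A Morse--Smale diffeomorphism $g$ has a model in which $j$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
By \cite{Sm1}, the periodic orbits $O_1,\dots,O_r$ can be ordered so that their unstable dimensions $k_i$ are non-decreasing, each $U_i=\bigcup_{l\leq i}W^s(O_l)$ is open, and $W^s(O_i)$ is a closed submanifold of $U_i$. This submanifold is a disjoint union of Euclidean spaces of codimension $k_i$. So, up to homotopy, $U_i$ is obtained from $U_{i-1}$ by attaching a small normal disk at each point of $O_i$.

We obtain inductively a finite complex $K$ and a map $j:K\to M$ restricting to homotopy equivalences $K_i\to U_i$. As $g$ preserves each $U_i$, the map $gj$ lifts, up to filtered homotopy, to a filtered map $\kappa:K\to K$. Finally, $g$ takes the normal disk at $p\in O_i$ to a disk meeting $W^s(O_i)$ transversally in the single point $g(p)$. Shrinking this disk deforms it, as a map into $(U_i,U_{i-1})$, to the normal disk at $g(p)$, up to a reflection.
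\end{proof}

\subsection{Mapping tori}
Choose a lift $t$ of $f$ to the universal cover $\tilde M$, and write $txt^{-1}=\phi(x)$ for $x\in\pi$. Then $\Gamma=\pi\rtimes_\phi\langle t\rangle$ and $\deg t=1$. Put $\Lambda=\mZ\pi$ and $R=\mZ\Gamma$.

Let $C$ be a bounded complex of finitely generated free $\Lambda$-modules, and $c$ a $\phi$-semilinear chain homotopy equivalence of $C$. We write $T(C,c)$ for the mapping cone of
$$R\otimes_\Lambda C\to R\otimes_\Lambda C,\qquad r\otimes m\mapsto r\otimes m-rt^{-1}\otimes c(m).$$
This construction preserves exact sequences, and takes homotopy conjugate pairs to homotopy equivalent complexes. Over $\Lambda$, it is the two-sided mapping telescope of $c$. Thus the inclusion $C\to T(C,c)$ is a quasi-isomorphism of $\Lambda$-complexes, which carries $c$ to $t$ up to chain homotopy. If $c$ is bijective, then $C$ is itself an $R$-complex, and $T(C,c)$ is a free resolution of it.

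For the cellular chains of $\tilde M$ and the map induced by $t$, we obtain a complex $D(f)$. It is the chain complex of the universal cover of the mapping torus, and its homology is $H_*(\tilde M)$.

\subsection{Nil-groups and the Farrell--Jones conjecture}
For a ring $B$, the group $NK_1(B)$ is the kernel of the map $K_1(B[x])\to K_1(B)$ given by $x\mapsto 0$. We call $\pi$ a {\it Farrell--Jones group} if it satisfies the $K$-theoretic Farrell--Jones conjecture with coefficients in every ring. Examples are finite groups, hyperbolic groups \cite{BLR} and CAT(0) groups \cite{We}.

\step{Fact 2:} Let $\pi$ be a Farrell--Jones group, and $B$ a regular Noetherian ring in which the order of every finite subgroup of $\pi$ is invertible. Then $NK_1(B\pi)=0$.

\medskip
Indeed, for such rings the conjecture computes $K_*(B\pi)$ as the equivariant homology of the classifying space for proper actions \cite{LR}, and likewise for $B[x]$. For a finite subgroup $H$ the ring $BH$ is regular, so $K_*(BH)\cong K_*(B[x]H)$. The two homology groups therefore agree.

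We also recall Harmon's theorem \cite{Ha} that $NK_1(\mZ\pi)=0$ when $\pi$ is finite of square-free order.

\section{The obstruction group $Wh_S(\Gamma)$}

This section is purely algebraic. We work in the derived category of left $R$-modules, and write $B[k]$ for the module $B$ placed in homological degree $k$.

\subsection{Complexes built from periodic orbits}
Let $s=1\pm\gamma\in S$, with $\deg\gamma=d$. Right multiplication by $s$ is injective on $R$, since $\gamma$ has infinite order. We call $R/Rs$ an {\it elementary} module. It is $\Lambda$-free on $1,t,\dots,t^{d-1}$, and $t$ permutes this basis cyclically up to factors in $\pm\pi$. Conversely, any module with such a basis is elementary.

Let $\cV$ be the class of finite iterated extensions of elementary modules. So a module lies in $\cV$ exactly when it has a finite $\Lambda$-basis in which $t$ is block triangular, with diagonal blocks of the form just described. Every module in $\cV$ has a resolution of length one by finitely generated free $R$-modules.

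Let $\cT[a,b]$ be the class of objects isomorphic to a complex of modules from $\cV$ concentrated in degrees $a,\dots,b$. Let $\cT$ be the union of these classes.

\begin{lemma}
If $X\to Y\to Z\to X[1]$ is an exact triangle with $X,Z\in\cT[a,b]$, then $Y\in\cT[a,b]$. Hence $\cT$ is the triangulated subcategory generated by the elementary modules.
\end{lemma}

\begin{proof}
Filtering $Z$ by degree and using the octahedral axiom, we may assume $Z=P[k]$ with $P\in\cV$ and $a\leq k\leq b$. Take $X$ to be a complex of modules from $\cV$, and choose a free resolution $0\to F_1\to F_0\to P\to0$. Then $Y$ is the cone of a chain map from the shifted resolution to $X$. This cone has an extra summand $F_0$ in degree $k$ and $F_1$ in degree $k+1$. The differential is injective on $F_1$, so $F_1$ and $dF_1$ form an acyclic subcomplex. The quotient agrees with $X$ except in degree $k$, where it is $(X_k\oplus F_0)/dF_1$. This is an extension of $P$ by $X_k$, so it lies in $\cV$.
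\end{proof}

The next lemma plays the role of the folding arguments in \cite{SS} and \cite{FS}. It uses only that modules in $\cV$ have projective dimension at most one.

\begin{lemma}
Let $X\in\cT$ and $a\leq b$. Suppose that $H_i(X)=0$ for $i<a$, and that $\Hom(X,B[i])=0$ for all $R$-modules $B$ and all $i>b+1$. Then $X\in\cT[a-1,b+1]$.
\end{lemma}

\begin{proof}
Represent $X$ by a complex $V$ of modules from $\cV$ in degrees $i,\dots,j$.

Suppose $i\leq a-2$. The object $V_i[i]$ is represented by a free complex in degrees $i$ and $i+1$, where $X$ has no homology. So the inclusion $V_i[i]\to X$ is zero, and $V_{>i}\cong X\oplus V_i[i+1]$. This gives a triangle $V_{>i}\to X\to V_i[i+2]$. By Lemma 3, $X\in\cT[i+1,\max(j,i+2)]$. Repeating, we reach $i\geq a-1$.

Now suppose $j\geq b+2$. The projection $X\to V_j[j]$ is zero by hypothesis, so $V_{<j}\cong X\oplus V_j[j-1]$. This gives a triangle $V_j[j-2]\to X\to V_{<j}$. Since $j-2\geq a$, Lemma 3 yields $X\in\cT[a-1,j-1]$. Repeating, we reach $j\leq b+1$.
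\end{proof}

\subsection{The torsion invariant}
Let $\cD$ be the category of objects represented by bounded complexes of finitely generated free $R$-modules; it contains $\cT$. Recall that $R\to L$ is the universal homomorphism inverting $S$. The degree induces a homomorphism $L\to\mQ(t)$, so invertible matrices over $L$ are square.

If $D\in\cD$ and $L\otimes_RD$ is acyclic, we choose $R$-bases and let $\sigma(D)\in Wh_S(\Gamma)$ be the class of the torsion of $L\otimes_RD$. Since we have divided by $K_1(R)$, this depends only on the homotopy type of $D$. It is additive on exact triangles, and we normalize it so that $\sigma(\cone A)=[A]$ for a matrix $A$. We put $\sigma(f)=\sigma(D(f))$, and say that $\sigma(f)$ is {\it defined} if $L\otimes_RD(f)$ is acyclic.

\begin{proposition}
An object $D\in\cD$ lies in $\cT$ if and only if $L\otimes_RD$ is acyclic and $\sigma(D)=0$.
\end{proposition}

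This belongs to the localization theory of Vogel \cite{Vog}, Schofield \cite{Sc} and Neeman--Ranicki \cite{NR}. We give a direct proof, which needs no flatness assumption on $L$.

\begin{proof}
Both conditions hold for $\cone(s)$ with $s\in S$, and hence throughout $\cT$. For the converse, suppose that $L\otimes_RD$ is acyclic.

\step{Step 1.} {\it $D$ lies in the triangulated subcategory generated by the complexes $\cone A$, where $A$ is a matrix over $R$ that is invertible over $L$.}

Say $D$ lives in degrees $0,\dots,m$. There is nothing to prove for $m\leq1$, so let $m\geq2$. Over $L$, the differential $d:D_1\to D_0$ has a section. By Cramer's rule for universal localizations \cite{Sc}, the section has the form $a\,w^{-1}b$. Here $b:D_0\to F$, $w:F\to F$ and $a:F\to D_1$ are defined over $R$, the module $F$ is finitely generated free, and $w$ is invertible over $L$. Define an endomorphism of $F\oplus D_0$ by
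$$A(x,y)=(wx-by,\ dax).$$
It is invertible over $L$, because its Schur complement is $daw^{-1}b=1$. There is a chain map $\cone A\to D$, given by $(x,y)\mapsto ax$ in degree $1$ and $(x,y)\mapsto y$ in degree $0$. The cone of this chain map is acyclic over $L$, and its lowest differential is onto with free kernel. It is therefore equivalent to a free complex in degrees $1,\dots,m$, and we conclude by induction.

\step{Step 2.} Let $\overline\cT\subset\cD$ consist of the direct summands of objects of $\cT$. These are the objects that vanish in the Verdier quotient $\cD/\cT$ (see \cite[Ch.~2]{Ne}). Right multiplication by any $s\in S$ is an automorphism of $R$ in $\cD/\cT$. By the universal property of $L$, every matrix in $GL_k(L)$ then defines an automorphism of $R^k$ in $\cD/\cT$, compatibly with products. So the complexes $\cone A$ of Step 1 lie in $\overline\cT$, and hence so does $D$.

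\step{Step 3.} Let $\mathcal G$ be the cokernel of $K_0(\cT)\to K_0(\overline\cT)$. An automorphism $\alpha$ of $R^k$ in $\cD/\cT$ is a fraction $uv^{-1}$, where $u,v:X\to R^k$ are morphisms of $\cD$ and $\cone v\in\cT$. Then $\cone u\in\overline\cT$, and we put
$$\delta(\alpha)=[\cone u]\in\mathcal G.$$
By the octahedral axiom, the class of the cone is additive under composition. Two fractions for $\alpha$ have a common refinement by morphisms with cone in $\cT$, so $\delta$ is well defined. To compose two fractions, one rewrites $v'^{-1}u$ as $u''v''^{-1}$, with $\cone v''\in\cT$ and $uv''=v'u''$. Then $[\cone u'']=[\cone u]$ in $\mathcal G$, so $\delta$ is a homomorphism.

It is compatible with stabilization, and vanishes on $GL_k(R)$ and on $S$. Thus it induces a homomorphism $\delta:Wh_S(\Gamma)\to\mathcal G$ with $\delta[A]=[\cone A]$. By Step 1 and additivity, $\delta(\sigma(D))=[D]$.

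If $\sigma(D)=0$, the class of $D$ therefore comes from $K_0(\cT)$. Thomason's theorem \cite[Theorem 2.1]{Th} says that an object belongs to a strictly full dense triangulated subcategory exactly when its class comes from $K_0$ of that subcategory. So $D\in\cT$.
\end{proof}

\noindent{\it Remark:} For trivial $\pi$, the group $Wh_S(\mZ)$ is $SK_1$ of the ring obtained from $\mZ[t^{\pm1}]$ by inverting all $t^m-1$. This is a known description of the Franks--Shub group \cite{Gra}.

\section{From chain complexes to diffeomorphisms}

We can now state the main result.

\begin{Thm}
Let $f$ be a diffeomorphism of a closed connected manifold $M$ of dimension $n\geq6$. The following are equivalent:
\begin{enumerate}
\item $f$ is isotopic to a Morse--Smale diffeomorphism;
\item $f$ has a model in which $j$ is a homotopy equivalence;
\item both of the following hold:
\begin{enumerate}
\item $f$ has a model in which $\dim K\leq2$ and $j$ is $2$-connected;
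\item $\sigma(f)$ is defined and equal to zero.
\end{enumerate}
\end{enumerate}
\end{Thm}

The equivalence of (1) and (2) is a homotopy invariant form of the reductions in \cite{SS} and \cite{Ma}. Condition (3a) involves only the map induced on the second Postnikov section of $M$. When $\pi_2(M)=0$ it is a condition on $\phi$ alone.

Lemma 2 gives $(1)\Rightarrow(2)$. Given (2), the $2$-skeleton of $K$ is a stage of the filtration, which yields (3a). Moreover, the cellular chains of $\tilde K$ form a complex of modules from $\cV$ representing $D(f)$, so Proposition 5 yields (3b). The rest of this section proves $(3)\Rightarrow(1)$.

\subsection{Handles of low index}
We will repeatedly compare an embedding $e$ with a filtration preserving map $\lambda$, one set of handles at a time. Suppose that $e$ and $\lambda$ agree on a stage $P$ and are homotopic rel $P$. Let the next stage $P'$ be obtained by attaching handles with cores $D$. Two standard moves will finish each inductive step.
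\begin{itemize}
\item[(S)] If $e(P\cup D)\subset\inte P'$, we can arrange that $e(P')\subset\inte P'$. To do so, precompose $e$ with an isotopy, fixed on $P\cup D$, that squeezes the handles towards $P\cup D$.
\item[(U)] Suppose in addition that the homotopy on $D$ deforms into $P'$, relative to $\partial(D\times I)$. Since $P'$ deformation retracts onto $P\cup D$, the homotopy extension property lets us change $\lambda$ by a filtered homotopy, so that $e$ and $\lambda$ agree on $P'$ and are homotopic rel $P'$.
\end{itemize}

\begin{lemma}
Let $Y$ be a compact manifold of dimension $n\geq6$, and $e:Y\to\inte Y$ an embedding having a model with $\dim K\leq2$. Then there is a handlebody $N\subset\inte Y$, with one handle for each cell of $K$, whose inclusion is homotopy equivalent to $j$. After an ambient isotopy supported in $\inte Y$, the map $e$ sends $N$ into $\inte N$, is adapted on $N$, and has block triangular geometric matrices with cyclic permutation matrices on the diagonal.
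\end{lemma}

\begin{proof}
As $n\geq6$, general position has two consequences. Maps of dimension $\leq3$ can be pushed off any handlebody with handles of index $\leq2$. Also, maps and homotopies of disks of dimension $\leq2$ can be approximated by embeddings and isotopies.

Suppose $K_{i-1}$ has been thickened to $N_{i-1}$. The cells of the next stage can then be represented by disjoint embedded disks outside $N_{i-1}$, with boundaries on $\partial N_{i-1}$ missing the earlier handles of the same index. Thicken these disks to get $N_i$. In the end we have a filtered homotopy equivalence $K\to N$ taking cells to cores. It carries $\kappa$ to a map $\lambda:N\to N$ with $\lambda(N_i)\subset\inte N_i$, which is homotopic in $Y$ to $e|_N$.

Assume inductively that $e$ and $\lambda$ agree on $N_{i-1}$ and are homotopic rel $N_{i-1}$. Let $D=\bigsqcup D_p$ be the cores of the next stage. By the definition of a virtual permutation, $\lambda|_D$ is homotopic in $N_i$, rel $\partial D$, to a map $\mu$ of the following kind: it takes an inner disk of $D_p$ diffeomorphically onto $D_{p+1}$, and the remaining annulus into $N_{i-1}$. By general position we may take $\mu$ to be an embedding that equals $e$ near $\partial D$ and has interior disjoint from $e(N_{i-1})$.

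The resulting homotopy from $e|_D$ to $\mu$ can be pushed off $e(N_{i-1})$, and then deformed to an isotopy. Extend this to an ambient isotopy fixing $e(N_{i-1})$. Now $e(D_p)$ meets the cocores of the $i$-th stage transversally in a single point, which lies in the next handle of the cycle. Apply (S) and (U) to complete the induction.

Since $e(N_i)\subset\inte N_i$, the image of a core misses the cocores of all later stages. A small perturbation makes it transverse to those of earlier stages.
\end{proof}

\subsection{The middle handles}
Assume (3). We will modify $f$ by isotopies, writing $g$ for the current diffeomorphism.

\step{Step 1: the two ends.}
Lemma 7, applied to $M$, gives a handlebody $N$ with $g(N)\subset\inte N$ and $N\to M$ a $2$-connected map. Put $Y=M-\inte N$. Then $g^{-1}(Y)\subset\inte Y$, and $Y\to M$ is $3$-connected. So the model for $g^{-1}$ supplied by Fact 1 factors through $Y$, as does the homotopy in its definition.

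Apply Lemma 7 to $g^{-1}:Y\to\inte Y$. This leaves $g|_N$ unchanged. It produces a second handlebody $N'$, disjoint from $N$, with $g^{-1}(N')\subset\inte N'$ and $N'\to M$ a $2$-connected map. From now on, neither $g|_N$ nor $g^{-1}|_{N'}$ will be altered.

Put $A=M-\inte N'$ and $W=A-\inte N$, so that $g(A)\subset\inte A$. By general position, $W$ and its two boundary components all have fundamental group $\pi$. Hence $W$ has a handle decomposition on $\partial N$ with indices in $[2,n-2]$. Let $C$ be the handle complex of $(\tilde A,\tilde N)$, and $c$ the chain map induced by $g$.

\step{Step 2: the algebraic normal form.}
The handles of $N'$, turned upside down, give a handle decomposition of $M$ on $A$. Its geometric matrices for $g$ are the transposes of those of $g^{-1}$ on $N'$. So the handle complexes of $\tilde N$ and of $(\tilde M,\tilde A)$, with the maps induced by $g$, are complexes of modules from $\cV$. By the five lemma, $c$ is a homotopy equivalence. By (3b) and Proposition 5 we have $D(f)\in\cT$, and Lemma 3 then gives $T(C,c)\in\cT$.

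The pairs $(A,N)$ and $(Y,N')$ are $2$-connected. Hence $H_i(C)=0$ for $i<3$. By Poincar\'e duality in $W$, the cohomology of $C$ with arbitrary coefficients vanishes above degree $n-3$. That of $T(C,c)$ therefore vanishes above degree $n-2$.

Lemma 4, with $a=3$ and $b=n-3$, now gives a complex $V$ of modules from $\cV$ in degrees $2,\dots,n-2$, together with a quasi-isomorphism $T(C,c)\to V$. Restricting to $C$, we obtain a $\Lambda$-homotopy equivalence
$$h:C\to V\qquad\text{with}\qquad hc\simeq th .$$

\step{Step 3: choosing the handles.}
For $3\leq k\leq n-2$, add one cancelling pair of handles of indices $(k-1,k)$ for each basis element of $V_k$. Extend $h$ over the new summand by the identity in degree $k$, and by the differential of $V$ in degree $k-1$. Then $h$ is onto in degrees $\geq3$. It is also onto in degree $2$, since it is onto on $H_2$. So the new handle complex splits as $V\oplus E$, with $E$ contractible and $h$ the projection. The chain map induced by $g$ is homotopic to
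$$u=t\oplus0 .$$

The modules $E_k$ are stably free, and become free after adding more cancelling pairs. Take a basis of $E_k$, and a basis of $V_k$ as in Section 3.1. Together they differ from the handle basis by an invertible matrix $B_k$. Add still more cancelling pairs to $E$, and change the basis on some of the new $k$-handles by $B_k^{-1}$. By the Whitehead lemma, the total change of basis in each degree is now a product of elementary matrices. It is thus realized by handle slides.

In the resulting handle basis, $u$ is block triangular. Each diagonal block is zero, or a cyclic permutation matrix with entries in $\pm\pi$. (Because $u$ vanishes on $E$, the choice of basis there is immaterial. This is why no Whitehead torsion appears.)

\step{Step 4: realizing $u$.}
Let $A_1=N$, and for $k\geq2$ let $A_k$ be the union of $N$ and the handles of $W$ of index $\leq k$. All the $A_k$ have fundamental group $\pi$, and $\pi_{k+1}(A_{k+1},A_k)$ is the free module on the $(k+1)$-handles for $k\geq2$. So chain homotopies are realized by homotopies, cell by cell, as in \cite{Wh}. Hence $g|_A$ is homotopic rel $N$ to a map $\lambda$ that sends each $A_k$ into its interior and induces $u$.

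For an entry $u_{pq}\in\Lambda$, let $\|u_{pq}\|$ be the sum of the absolute values of its coefficients. By induction on $k$, we arrange that $g$ and $\lambda$ agree on $A_k$ and are homotopic in $A$ rel $A_k$, and that the geometric matrices of the handles of $W$ of index $\leq k$ are $(\|u_{pq}\|)$. Suppose this has been done for $k-1$. Let $D=\bigsqcup D_p$ be the cores of the $k$-handles of $W$, and $D^*$ the union of their cocores. All the moves below leave $g|_{A_{k-1}}$ and $g^{-1}|_{N'}$ unchanged.

By general position, $g(D)$ misses the cocores of higher index. So it can be pushed into $\inte A_k$. The homotopy from $g$ to $\lambda$ on $D_p$ then defines a class in $\pi_{k+1}(A,A_k)$. This group is zero for $k=n-2$. For $k\leq n-3$ it is generated over $\Lambda$ by the cores of the $(k+1)$-handles.

Take a copy $\Delta$ of such a core, prolonged slightly into $\inte A_k$ and disjoint from $g(A_{k-1}\cup D)$. Join $g(D_p)$ to $\partial\Delta$ by a band along an arc in $\inte A_k$. The arc can be chosen to represent any element of $\pi$, and the band to have either orientation, since $g(A_{k-1}\cup D)$ has a spine of codimension at least three. Now push $g(D_p)$ along the band and across $\Delta$. This isotopy ends with $g(D_p)$ in $\inte A_k$ again, and it changes our class by a prescribed element of $\pm\pi$ times the class of $\Delta$.

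After finitely many such moves all the classes vanish, so the homotopy on $D$ deforms into $A_k$. In particular, the intersection numbers over $\Lambda$ of $g(D)$ with $D^*$ are the $u_{pq}$.

We remove cancelling pairs of intersection points by the Whitney trick, inside $\inte A_k-g(A_{k-1})$. The two dimensions $k$ and $n-k$ are at least $2$, and $n\geq6$. So it suffices to check that
$$Z=\inte A_k-\big(g(A_{k-1}\cup D)\cup D^*\big)$$
has fundamental group $\pi$.
\begin{itemize}
\item If $k\leq n-3$, then $\inte A_k-D^*\simeq A_{k-1}$ has fundamental group $\pi$. Removing $g(A_{k-1}\cup D)$, whose spine has codimension at least three, does not change this.
\item If $k=n-2$, then $M-g(A_{k-1}\cup D)\simeq g(N')$ has fundamental group $\pi$. We obtain $Z$ from it by removing $N'$ and $D^*$, which have spines of dimension at most two.
\end{itemize}
The Whitney moves take place in $A_k$, so the homotopy on $D$ still deforms into $A_k$. Moves (S) and (U) complete the induction; for $k=n-2$, move (S) is not needed.

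\step{Step 5: conclusion.}
The handles of $N$, $W$ and $N'$ form a handle decomposition of $M$ whose skeleta are mapped into their interiors by $g$. In indices $2$ and $n-2$, two of the three pieces contribute handles. Sliding these apart by general position only prolongs cores and cocores. Since $g(N)\subset\inte N$ and $g(A)\subset\inte A$, the combined geometric matrices are block triangular, with the matrices already found on the diagonal. After a small perturbation $g$ is adapted, and Theorem 1 applies. This completes the proof of Theorem 6. \qed

\medskip
Condition (2) is homotopy theoretic, so we immediately obtain:

\begin{corollary}
Let $f$ and $f'$ be diffeomorphisms of closed connected manifolds $M$ and $M'$ of dimension $\geq6$. Suppose $hf\simeq f'h$ for some homotopy equivalence $h:M\to M'$. Then $f$ is isotopic to a Morse--Smale diffeomorphism if and only if $f'$ is.
\end{corollary}

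\section{Finite groups, Nil-groups, and iterates}

In this section we first verify condition (3a) for a large class of diffeomorphisms. We then study $\sigma(f)$ in the unipotent case. Throughout, $n\geq6$.

\subsection{The condition on $2$-skeleta}
Suppose $\phi^m$ is inner, with $m>0$. Then some element of degree $m$ centralizes $\pi$, and so is central in the normal subgroup $\deg^{-1}(m\mZ)$. The product of its finitely many conjugates is a central element $z\in\Gamma$ of positive degree. The group $\Gamma/\langle z\rangle$ contains $\pi$ as a normal subgroup of finite index.

\begin{lemma}
Suppose that $\phi$ has finite order in $\Out(\pi)$, and that every element of the $R$-module $\pi_2(M)=H_2(\tilde M)$ is annihilated by some product of elements of $S$. Then condition {\rm(3a)} holds.
\end{lemma}

\begin{proof}
Let $Y$ be the Cayley $2$-complex of a finite presentation of $\Gamma/\langle z\rangle$. Then $t$ induces an automorphism $\kappa_0$ of the finite complex $Y/\pi$ that permutes its cells. Choose a $\pi$-map $j:Y\to\tilde M$. The maps $tj$ and $jt$ are equivariantly homotopic on the $1$-skeleton, so each $\pi$-orbit of $2$-cells gives a difference class in $\pi_2(M)$.

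The cokernel of $\pi_2(Y)\to\pi_2(M)$ is the lowest homology module of a finite free complex, and so is finitely generated. If $s$ is a product of elements of $S$, then $R/Rs\in\cV$. Hence there are $V\in\cV$ and an $R$-map $\beta:V\to\pi_2(M)$ whose image contains all the difference classes and surjects onto this cokernel.

Form $K$ from $Y/\pi$ by attaching at a vertex one $2$-sphere for each basis element of $V$. Extend $j$ using $\beta$; it is then $2$-connected. Define $\kappa$ to be $\kappa_0$ on the $1$-skeleton, and to realize the matrix of $t$ on the new spheres. On each old $2$-cell, let $\kappa$ be $\kappa_0$ modified by an element of $V$, chosen to cancel the difference class of that cell. All difference classes now vanish, so $j\kappa\simeq fj$. Listing the spheres before the old $2$-cells shows that $\kappa$ is a virtual permutation.
\end{proof}

\begin{Thm}
Suppose that $\pi$ is virtually abelian and $\phi$ has finite order in $\Out(\pi)$; for instance, $\pi$ is finite. Then $f$ is isotopic to a Morse--Smale diffeomorphism if and only if $\sigma(f)$ is defined and equal to zero.
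\end{Thm}

\begin{proof}
The group $\Gamma$ has a normal abelian subgroup $\Gamma_0$ of finite index. Given $\gamma$ of positive degree, choose an even $m>0$ with $\gamma^m\in\Gamma_0$. The product of the elements $1-\gamma'$, over the finitely many conjugates $\gamma'$ of $\gamma^m$, is central in $R$. It is divisible on either side by $1\pm\gamma$.

So $L$ is the localization of $R$ at the central elements that are products of elements of $S$. In particular $L$ is flat over $R$, and $\sigma(f)$ is defined exactly when every class in $H_*(\tilde M)$ is annihilated by such a product. In that case Lemma 9 gives (3a), and Theorem 6 applies.
\end{proof}

\subsection{Unipotent diffeomorphisms}
Call $f$ {\it unipotent} if it has a lift $t$ that commutes with $\pi$, such that some power of $t-1$ annihilates $H_*(\tilde M;\mZ)$.

\begin{Thm}
Let $f$ be unipotent.
\begin{enumerate}
\item If $NK_1(\mZ\pi)=0$, then $f$ is isotopic to a Morse--Smale diffeomorphism. This applies to torsion-free Farrell--Jones groups, and to finite groups of square-free order.
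\item If $\pi$ is any Farrell--Jones group, then some iterate of $f$ is isotopic to a Morse--Smale diffeomorphism.
\end{enumerate}
\end{Thm}

\begin{proof}
All iterates of $f$ are unipotent, and satisfy (3a) by Lemma 9. Let $C$ be the cellular chain complex of $\tilde M$, and $c=1+\nu$ the $\Lambda$-linear chain map induced by $t$. Some power of $\nu$ is zero on homology. Since $C$ is free and lives in degrees $0,\dots,n$, a composite of $n+1$ self-maps that are zero on homology is null-homotopic. So $\nu^e\simeq0$ for some $e$.

It follows that $1-y\nu$ is a homotopy equivalence of the complex $C[y]$ over the polynomial ring $\Lambda[y]$. Its torsion vanishes at $y=0$, and thus defines an element
$$\xi(f)=\tau(1-y\nu)\in NK_1(\Lambda).$$
Map $\Lambda[y]$ to $L$ by sending $y$ to the central element $(t-1)^{-1}$. Then
$$1-t^{-1}c=(1-t^{-1})(1-y\nu).$$
Hence $\sigma(f)$ is defined, and is the image of $\xi(f)$. Together with Theorem 6 and Section 2.4, this proves (1).

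For (2), we must find $N>0$ with $\xi(f^N)=0$. Consider
$$\mu(x)=\sum_{i=1}^{e-1}\binom{e!\,x}{i}\nu^i .$$
Its coefficients lie in $x\mZ[x]$, it is nilpotent up to homotopy, and $\mu(q)\simeq c^{\,e!q}-1$ for every positive integer $q$. Put $B=\Lambda[y]$. We obtain a class
$$\Xi(x)=\tau(1-y\mu(x))\in NK_1(B),\qquad\text{with}\qquad\Xi(q)=\xi(f^{\,e!q}).$$
By Fact 2, applied to the ring $\mQ[y]$, this class vanishes over $B_\mQ=B\otimes\mQ$. We now use Quillen's dilation argument (compare \cite{Vor}).

Represent $\Xi$ by a matrix $P(x)$ with $P(0)=1$. Over $B_\mQ[x]$ it is stably a product of elementary matrices. Collecting the constant terms, we can write it as a product of conjugates $g\,e_{ij}(xp(x))\,g^{-1}$, with $g\in GL(B_\mQ)$. Each conjugate equals $1+v\,xp(x)\,w$, for a column $v$ and a row $w$ over $B_\mQ$ with $wv=0$.

For a sufficiently divisible $q$, the substitution $x\mapsto qx$ turns each factor into $1+v'w'$, with $v'$ and $w'$ defined over $B[x]$ and $w'v'=0$. Such a matrix is trivial in $K_1(B[x])$, since $[1+v'w']=[1+w'v']$. As $B$ embeds in $B_\mQ$, we conclude that $\Xi(qx)=0$. Setting $x=1$ gives $\xi(f^{\,e!q})=0$.
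\end{proof}

\noindent{\it Remark:} We do not know whether the passage to an iterate in (2) is ever necessary.

\begin{corollary}
Suppose $\pi$ is finite. Some iterate of $f$ is isotopic to a Morse--Smale diffeomorphism if and only if all eigenvalues of a lift of $f$ on $H_*(\tilde M;\mQ)$ are roots of unity. In that case $\sigma(f)$ is defined, and is the only obstruction for $f$ itself.
\end{corollary}

\begin{proof}
On a module in $\cV$, the element $t$ acts by a block triangular integer matrix with signed permutation matrices on the diagonal. Its eigenvalues are roots of unity, so the condition is necessary by Theorem 6 and Proposition 5.

Conversely, assume the condition. Some power $z$ of $t$ commutes with $\pi$, acts unipotently on rational homology, and acts trivially on the torsion in $H_*(\tilde M;\mZ)$. Then a power of the central element $z-1$ annihilates $H_*(\tilde M;\mZ)$. So $\sigma(f)$ is defined, and an iterate of $f$ is unipotent. Apply Theorems 10 and 11.
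\end{proof}

\section{Appendix: concrete examples}

We close with two families in which the criterion can be evaluated completely. In the first, there is no obstruction at all.

\begin{example}
Let $M$ be a closed aspherical manifold of dimension $\geq6$ with hyperbolic fundamental group. Then every diffeomorphism of $M$ is isotopic to a Morse--Smale diffeomorphism.
\end{example}

\begin{proof}
The group $\Out(\pi)$ is finite \cite[5.4.A]{Gro}. So Section 5.1 provides a group $\Gamma/\langle z\rangle$ containing $\pi$ with finite index. This group is hyperbolic, and acts properly, cocompactly and simplicially on a contractible Rips complex $P$. The torsion-free group $\pi$ acts freely, so after subdivision $K=P/\pi$ is a finite aspherical complex. The element $t$ induces an automorphism $\kappa$ of $K$ that permutes the cells and realizes $\phi$. As $M$ is aspherical, there is a homotopy equivalence $j:K\to M$ with $j\kappa\simeq fj$. Thus condition (2) of Theorem 6 holds.
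\end{proof}

In the second family the fundamental group is arbitrary, and the answer depends on an Euler characteristic.

\begin{example}
Let $f_0$ be a diffeomorphism of a closed simply connected manifold $M_0$, whose eigenvalues on homology are roots of unity. Let $Q$ be a closed connected manifold, with $\dim(M_0\times Q)\geq6$. Then $f_0\times\mathrm{id}_Q$ is isotopic to a Morse--Smale diffeomorphism if and only if $\chi(Q)\,\sigma(f_0)=0$ in $Wh_S(\mZ)$.
\end{example}

\begin{proof}
Here $\Gamma=\pi_1(Q)\times\mZ$. Some $(t^m-1)^e$ annihilates $H_*(M_0)$, so $\sigma(f_0)$ is defined. It also annihilates $\pi_2(M_0)\oplus\pi_2(Q)$, so Lemma 9 gives (3a).

Filtering by the cells of $Q$ expresses $D(f_0\times\mathrm{id}_Q)$ as an iterated extension of shifts of $R\otimes_{\mZ[t^{\pm1}]}D(f_0)$, with one copy for each cell. Hence $\sigma(f_0\times\mathrm{id}_Q)$ is the image of $\chi(Q)\,\sigma(f_0)$ under $Wh_S(\mZ)\to Wh_S(\Gamma)$. This map is split injective, with retraction induced by the degree. The claim follows from Theorem 6.
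\end{proof}

\begin{thebibliography}{MW2}

\bibitem[BLR]{BLR} A. Bartels, W. L\"uck and H. Reich, {\it The $K$-theoretic Farrell--Jones conjecture for hyperbolic groups}, Invent. Math. 172 (2008), 29--70.

\bibitem[FS]{FS} J. Franks and M. Shub, {\it The existence of Morse--Smale diffeomorphisms}, Topology 20 (1981), 273--290.

\bibitem[Fr]{Fr} D. Fried, {\it Homological identities for closed orbits}, Invent. Math. 71 (1983), 419--442.

\bibitem[Gra]{Gra} D. Grayson, {\it $SK_1$ of an interesting principal ideal domain}, J. Pure Appl. Algebra 20 (1981), 157--163.

\bibitem[Gro]{Gro} M. Gromov, {\it Hyperbolic groups}, in Essays in Group Theory, Springer, 1987, 75--263.

\bibitem[Ha]{Ha} D. Harmon, {\it $NK_1$ of finite groups}, Proc. Amer. Math. Soc. 100 (1987), 229--232.

\bibitem[Le]{Le} H. W. Lenstra, Jr., {\it Grothendieck groups of abelian group rings}, J. Pure Appl. Algebra 20 (1981), 173--193.

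\bibitem[LR]{LR} W. L\"uck and H. Reich, {\it The Baum--Connes and the Farrell--Jones conjectures in $K$- and $L$-theory}, in Handbook of $K$-theory, Springer, 2005, 703--842.

\bibitem[Ma]{Ma} M. Maller, {\it Fitted diffeomorphisms of non-simply connected manifolds}, Topology 19 (1980), 395--410.

\bibitem[MW1]{MW1} M. Maller and J. Whitehead, {\it Virtual permutations of $\mZ[\mZ^n]$ complexes}, Proc. Amer. Math. Soc. 90 (1984), 162--166.

\bibitem[MW2]{MW2} M. Maller and J. Whitehead, {\it On the group $SSF(G)$, $G$ a cyclic group of prime order}, Trans. Amer. Math. Soc. 290 (1985), 725--733.

\bibitem[Mi]{Mi} J. Milnor, {\it Lectures on the $h$-cobordism theorem}, Princeton Univ. Press, 1965.

\bibitem[Ne]{Ne} A. Neeman, {\it Triangulated categories}, Ann. of Math. Studies 148, Princeton Univ. Press, 2001.

\bibitem[NR]{NR} A. Neeman and A. Ranicki, {\it Noncommutative localisation in algebraic $K$-theory I}, Geom. Topol. 8 (2004), 1385--1425.

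\bibitem[Sc]{Sc} A. Schofield, {\it Representations of rings over skew fields}, London Math. Soc. Lecture Note Ser. 92, 1985.

\bibitem[SS]{SS} M. Shub and D. Sullivan, {\it Homology theory and dynamical systems}, Topology 14 (1975), 109--132.

\bibitem[Sm1]{Sm1} S. Smale, {\it Differentiable dynamical systems}, Bull. Amer. Math. Soc. 73 (1967), 747--817.

\bibitem[Sm2]{Sm2} S. Smale, {\it Stability and isotopy in discrete dynamical systems}, in Dynamical Systems (Salvador, 1971), Academic Press, 1973, 527--530.

\bibitem[Th]{Th} R. Thomason, {\it The classification of triangulated subcategories}, Compositio Math. 105 (1997), 1--27.

\bibitem[Vog]{Vog} P. Vogel, {\it On the obstruction group in homology surgery}, Publ. Math. IH\'ES 55 (1982), 165--206.

\bibitem[Vor]{Vor} T. Vorst, {\it Localization of the $K$-theory of polynomial extensions}, Math. Ann. 244 (1979), 33--53.

\bibitem[Wa]{Wa} C. T. C. Wall, {\it Geometrical connectivity I}, J. London Math. Soc. (2) 3 (1971), 597--604.

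\bibitem[We]{We} C. Wegner, {\it The $K$-theoretic Farrell--Jones conjecture for CAT(0)-groups}, Proc. Amer. Math. Soc. 140 (2012), 779--793.

\bibitem[Wh]{Wh} J. H. C. Whitehead, {\it Combinatorial homotopy II}, Bull. Amer. Math. Soc. 55 (1949), 453--496.

\end{thebibliography}

\end{document}
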